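\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem*{conditions}{Conditions}
\numberwithin{equation}{section}

\newcommand{\ol}{\overline}
\newcommand{\fkm}{\mathfrak m}
\newcommand{\fkn}{\mathfrak n}
\newcommand{\fkc}{\mathfrak c}
\newcommand{\rme}{\mathrm e}
\newcommand{\rmr}{\mathrm r}
\newcommand{\rms}{\mathrm s}
\newcommand{\rmd}{\mathrm d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ker}{Ker}

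\title[Multiplicity and the trace of the canonical module]{The exact range of the multiplicity in terms of the trace ideal of the canonical module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a singular one-dimensional analytically unramified local ring of multiplicity $e$ and type $r$, and let $d$ be the length of the trace ideal of its canonical module modulo the conductor. We show that $r+1\le e\le\binom{r+1}{2}+d$, and that for $r\ge2$ every solution of these inequalities occurs, over every field. For $d=0$ this shows that the bound of Herzog, Kumashiro and Stamate for far-flung Gorenstein rings is optimal. We also determine all triples of reduced type, type and multiplicity of far-flung Gorenstein rings and of far-flung Gorenstein numerical semigroup rings. The latter result answers their question on the range of the multiplicity.
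\end{abstract}

\maketitle

\section{Introduction}

For a finitely generated module $M$ over a Noetherian ring $R$, the images of all homomorphisms $M\to R$ generate an ideal $\tr_R(M)$, the \emph{trace ideal} of $M$. A Cohen-Macaulay local ring with canonical module $\omega_R$ is Gorenstein exactly when $\tr_R(\omega_R)=R$, and since the work of Herzog, Hibi and Stamate \cite{HHS} this ideal has served to measure the failure of the Gorenstein property. If $R$ has dimension one and its integral closure $\ol R$ is a finite $R$-module, then $\tr_R(\omega_R)$ contains the conductor $R:\ol R$. Herzog, Kumashiro and Stamate \cite{HKS} call $R$ \emph{far-flung Gorenstein} when the two ideals coincide.

Under hypotheses which include that $\ol R$ is local, they proved that the multiplicity $e$ and the type $r$ of a singular far-flung Gorenstein ring satisfy
\begin{equation}\label{eq:HKS}
r+1\le e\le\binom{r+1}{2}
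\end{equation}
(\cite[Corollary 2.7]{HKS}). For numerical semigroup rings they lowered the upper bound to the Rohrbach number $\ol n(r)$ (\cite[Corollary 5.3]{HKS}). They asked whether $\ol n(r)$ is always attained, and which multiplicities occur (\cite[Questions 5.5]{HKS}). Grigorescu \cite{G} classified the far-flung Gorenstein numerical semigroup rings of type $4$, and Maitra and Mukundan \cite{MM} studied the reduced type $s\le r$ of far-flung Gorenstein numerical semigroup rings. Recently Sugawara \cite{S} answered the first question affirmatively, and sharpened the bound to $e\le\ol n(s)$. These results concern semigroup rings only. Since $\ol n(3)=5$ and $\limsup\ol n(r)/r^2<1/2$ (\cite{Ro}), they do not tell whether \eqref{eq:HKS} is optimal.

Here we remove the far-flung Gorenstein hypothesis from \eqref{eq:HKS} and prove the converse of the resulting statement. Put $d=\ell_R(\tr_R(\omega_R)/(R:\ol R))$. For every singular ring $R$ of dimension one as above we have
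\[
r+1\le e\le\binom{s+1}{2}+d\le\binom{r+1}{2}+d
\]
(Theorem \ref{thm:bound}). The proof is a short extension of the duality argument in \cite{HKS}. Our main results are the existence theorems, which hold over an arbitrary field $K$. For $r\ge2$ and $d\ge0$, \emph{every} integer $e$ with $r+1\le e\le\binom{r+1}{2}+d$ occurs (Theorem \ref{thm:all}). The largest value is attained by a subring of $K[[t]]$, with exactly two exceptions, $(r,d)=(2,1)$ and $(3,2)$ (Theorem \ref{thm:branch}).

For far-flung Gorenstein rings we can prescribe the reduced type as well. The triples $(s,r,e)$ which occur are precisely those with
\[
s\le r<e\le\binom{s+1}{2},
\]
and all of them are realized by subrings of $K[[t]]$ (Theorem \ref{thm:ffg}). Thus \eqref{eq:HKS} is optimal for every $r\ge2$, and the Rohrbach bound does not extend beyond semigroup rings. For numerical semigroup rings the triples are precisely those with
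\[
s\le r<e\le\ol n(s)
\]
(Theorem \ref{thm:semigroup}). This answers the second question of \cite{HKS}. The existence theorem of \cite{S} is the case $s=r$, $e=\ol n(r)$.

Section \ref{sec:bound} contains the inequalities, and Section \ref{sec:construction} the construction on which the existence theorems rest. We apply it to far-flung Gorenstein rings in Section \ref{sec:ffg}, to numerical semigroup rings in Section \ref{sec:semigroup}, and to arbitrary $d$ in Section \ref{sec:excess}. In Section \ref{sec:three} we show that in embedding dimension three the upper bound in \eqref{eq:HKS} is always an equality.

We write $\ell_R(M)$ and $\mu_R(M)$ for the length and the minimal number of generators of $M$, and $\rme(R)$ and $\rmr(R)$ for the multiplicity and the type of $R$. Colons are taken in the total ring of fractions. The letter $K$ denotes a field, and $[a,b]$ an interval of integers. A \emph{branch} over $K$ is a $K$-subalgebra $R$ of $K[[t]]$ such that $\ol R=K[[t]]$ is finite over $R$. The \emph{order} of a nonzero element of $K[[t]]$ or $K[t]/(t^e)$ is the least exponent occurring in it. For subspaces $X,Y$ of an algebra, $XY$ is the span of all products.

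\section{Bounds of the multiplicity}\label{sec:bound}

From now on $(R,\fkm)$ denotes a one-dimensional Cohen-Macaulay local ring with a canonical module, such that $\ol R$ is finite over $R$ and $\ol R\ne R$. In particular $R$ is reduced. Set $\fkc=R:\ol R$. We use the following two conditions.

\begin{conditions}
\begin{enumerate}[{\rm (a)}]
\item There is an $R$-module $C\cong\omega_R$ with $R\subseteq C\subseteq\ol R$.
\item There is $x\in\fkm$ such that $xR$ is a reduction of $\fkm$.
\end{enumerate}
\end{conditions}

Both hold if $R/\fkm$ is infinite (\cite[Remark 2.1]{HKS}). They also hold for branches: divide a canonical ideal by one of its elements of least order, and take $x\in\fkm$ of least order. The extension $R\to R[X]_{\fkm R[X]}$ preserves lengths, multiplicity and type, and it commutes with the formation of $\ol R$, $\fkc$ and $\tr_R(\omega_R)$. After making this extension if necessary, we assume (a) and (b) in this section. Then
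\[
\tr_R(\omega_R)=(R:C)C\supseteq\fkc\qquad\text{and}\qquad\fkm\ol R=x\ol R,
\]
and $\ol R/x\ol R$ is an algebra of dimension $\rme(R)$ over $R/\fkm$.

\begin{definition}
The \emph{excess} of $R$ is $\rmd(R)=\ell_R(\tr_R(\omega_R)/\fkc)$. Following \cite{HMM,MM}, the \emph{reduced type} of $R$ is $\rms(R)=\ell_R((\fkc+xR)/xR)$.
\end{definition}

Thus $R$ is far-flung Gorenstein if and only if $\rmd(R)=0$. By \cite[Theorem 2.5]{HKS}, this is equivalent to $C^2=\ol R$ when $\ol R$ is local. The next lemma is a quantitative form of that criterion.

\begin{lemma}\label{lem:dual}
Let $W$ be the image of $C$ in $\ol R/x\ol R$. Then
\[
\rmd(R)=\ell_R(\ol R/(C^2:C))\qquad\text{and}\qquad\rms(R)=\dim_{R/\fkm}W\le\rmr(R).
\]
In particular, $\rmd(R)=0$ if and only if $W^2=\ol R/x\ol R$.
\end{lemma}

\begin{proof}
The map $I\mapsto C:I$ is an inclusion-reversing involution on fractional ideals which preserves lengths of quotients (\cite{HK}). From $R=C:C$ and $C\ol R=\ol R$ we get $\fkc=C:\ol R$ and $R:C=C:C^2$. Therefore $C:\fkc=\ol R$ and
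\[
C:\tr_R(\omega_R)=(C:(C:C^2)):C=C^2:C,
\]
which gives the first formula. The duals of $xR$ and $\fkc+xR$ are $x^{-1}C$ and $\ol R\cap x^{-1}C$. Hence $\rms(R)=\ell_R(C/(C\cap x\ol R))=\dim W$. This is at most $\rmr(R)$, because $W$ is a quotient of $C/\fkm C$. Finally, $C^2:C\subseteq C^2$, so $C^2:C=\ol R$ if and only if $C^2=\ol R$. The last assertion follows by Nakayama's lemma.
\end{proof}

\begin{theorem}\label{thm:bound}
Put $e=\rme(R)$, $r=\rmr(R)$, $s=\rms(R)$ and $d=\rmd(R)$. Then
\[
r+1\le e\le\binom{s+1}{2}+d\le\binom{r+1}{2}+d.
\]
If $e=\binom{r+1}{2}+d$, then $\dim W=r$, and $W^2$ is a subalgebra of $\ol R/x\ol R$ of dimension $\binom{r+1}{2}$.
\end{theorem}

\begin{proof}
The ring $R/xR$ has length $e$ and is not a field, so its socle has length $r\le e-1$. By Lemma \ref{lem:dual},
\[
d=\ell_R(\ol R/(C^2:C))\ge\ell_R(\ol R/C^2)\ge e-\dim W^2\ge e-\binom{s+1}{2}\ge e-\binom{r+1}{2}.
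\]
If equality holds throughout, then $s=r$, $\dim W^2=\binom{r+1}{2}$ and $C^2:C=C^2$. The last equation gives $C^4=C^3=C^2$, so $W^2$ is a subalgebra.
\end{proof}

\section{Rings with a prescribed canonical module}\label{sec:construction}

We now start from the space $W$ and build the ring. Let $P=K[[x]]$, and let $V$ be a reduced $P$-algebra which is free of rank $e$ as a $P$-module. Since $V$ is complete and reduced, $\delta(V)=\dim_K\ol V/V$ is finite. Put $B=V/xV$, and write $[z]\in B$ for the class of $z\in V$.

A linear form $\lambda\colon B\to K$ is \emph{nondegenerate} if the pairing $(a,b)\mapsto\lambda(ab)$ is so. Equivalently, $\lambda$ does not vanish identically on any minimal ideal of $B$. For $B=K[t]/(t^e)$ this means $\lambda(t^{e-1})\ne0$.

Fix a nondegenerate $\lambda$ and a subspace $W\subseteq B$ of dimension $s$ such that
\[
1\in W\qquad\text{and}\qquad\lambda(W)=0.
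\]
The orthogonal complement $U=W^\perp$ has dimension $e-s$ and contains $1$. Let $L$ be a subspace with $1\in L\subseteq U$, and put $l=\dim L$. We call $L$ \emph{admissible} if
\[
\{u\in L: uL\subseteq U\}=K.
\]
Both $uU\subseteq U$ and $uW\subseteq W$ are equivalent to $\lambda(uUW)=0$. Hence
\begin{equation}\label{eq:stab}
U\text{ is admissible if }\{u\in B:uW\subseteq W\}=K.
\end{equation}
Note that $uW\subseteq W$ implies $u\in W$.

Suppose that we are in one of the following three cases, and define $\alpha,\gamma$ accordingly.
\begin{enumerate}[{\rm (I)}]
\item $L=U$ is admissible, and $(\alpha,\gamma)=(1,2)$.
\item $L$ is admissible, and $(\alpha,\gamma)=(2,4)$.
\item $L=K+Ku$ with $u^2\in U\setminus L$, and $(\alpha,\gamma)=(2,5)$.
\end{enumerate}
Choose a $P$-basis $b_1=1,b_2,\dots,b_e$ of $V$ such that the classes of the first $l$ elements span $L$ and those of the first $e-s$ elements span $U$. In case (III) take $[b_2]=u$. Set
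\begin{equation}\label{eq:ring}
R=\bigoplus_{i=1}^ePx^{n_i}b_i,\qquad\text{where}\quad
n_i=\begin{cases}
0&\text{if }i=1,\\
\alpha&\text{if }1<i\le l,\\
\gamma-1&\text{if }l<i\le e-s,\\
\gamma&\text{if }e-s<i\le e.
\end{cases}
\end{equation}

For $V=K[[t]]$, $x=t^e$ and monomial data, case (I) gives the rings of semigroups $S(e,A)$ used by Sugawara \cite[Section 3]{S}. The passage from $W$ to $U$ is the Gale transform, whose relation to canonical modules of finite schemes is developed by Eisenbud and Popescu \cite{EP}.

\begin{proposition}\label{prop:construction}
In each of the three cases the following hold.
\begin{enumerate}[{\rm (i)}]
\item $R$ is a reduced complete local ring of dimension one with residue field $K$ and $\ol R=\ol V$. Moreover, $\rme(R)=e$ and $\rmr(R)=e-l$.
\item If $V=\ol V$ and $W^2=B$, then $R$ is far-flung Gorenstein and $\rms(R)=s$.
\item In case {\rm (I)}, if $s\ge2$ and $W^2$ is a subalgebra of $B$, then
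\[
\rmr(R)=s\qquad\text{and}\qquad\rmd(R)=\delta(V)+e-\dim W^2.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i): Put $y_i=x^{n_i}b_i$. By construction $x^\gamma V\subseteq R$, and for $z\in V$ we have
\begin{equation}\label{eq:member}
x^{\gamma-1}z\in R\iff[z]\in U.
\end{equation}
If $i>l$ and $j>1$, then $y_iy_j\in x^{\gamma+1}V\subseteq xR$. If $1<i,j\le l$, then $y_iy_j=x^\gamma b_ib_j\in R$ in cases (I) and (II), while $y_2^2=x^4b_2^2\in R$ in case (III) by \eqref{eq:member}. So $R$ is a subring of $V$, free of rank $e$ over $P$, and $\ol R=\ol V$.

The ideal $\fkm=R\cap xV$ satisfies $R/\fkm=K$ and $\fkm^{\gamma+1}\subseteq xR$, so it is the only maximal ideal. Since $x^{-1}\fkm\subseteq V$ consists of integral elements, $xR$ is a reduction of $\fkm$. Thus $\rme(R)=\dim_KR/xR=e$.

We have seen that $y_{l+1},\dots,y_e$ lie in the socle of $R/xR$. It remains to show that no nonzero $K$-linear combination $y=\sum_{1<i\le l}c_iy_i$ does. In cases (I) and (II), if $y$ lies in the socle, then \eqref{eq:member} shows that $v=\sum c_i[b_i]$ satisfies $vL\subseteq U$. Hence $v\in K$, and all $c_i$ vanish. In case (III), $y_2^2\in xR$ would give $x^3b_2^2\in R$ and so $u^2\in L$, which is excluded. Therefore $\rmr(R)=e-l$.

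(ii): We first compute the canonical module, without using the hypotheses of (ii). Lift $\lambda$ to a $P$-linear map $\Lambda\colon V\to P$, and extend it to $V[1/x]$. The matrix $(\Lambda(b_ib_j))$ is invertible over $P$, so $V$ has a basis $b_1^*,\dots,b_e^*$ with $\Lambda(b_ib_j^*)=\delta_{ij}$. By \cite[Theorem 3.3.7]{BH},
\[
\omega_R\cong\Hom_P(R,P)\cong\{z\in V[1/x]:\Lambda(zR)\subseteq P\}=\bigoplus_iPx^{-n_i}b_i^*.
\]
Hence $D=\bigoplus_iPx^{\gamma-n_i}b_i^*\subseteq V$ is a canonical module. Its image in $B$ is spanned by the $[b_i^*]$ with $i>e-s$, so it equals $U^\perp=W$. Choose $\varepsilon\in D$ with $[\varepsilon]=1$. It is a unit of $V$. Thus $C=\varepsilon^{-1}D$ satisfies $R\subseteq C\subseteq V$ and has image $W$ in $B$. Now (ii) follows from Lemma \ref{lem:dual}.

(iii): Here $l=e-s$, so $\rmr(R)=s$. For $i>1$ we have $x\varepsilon^{-1}b_i^*\in C$, and the classes $[b_i^*]$ with $i>1$ span $K^\perp=\Ker\lambda$. So the image of $V\cap x^{-1}C^2$ in $B$ contains $W\cdot\Ker\lambda$. If $z\in B$ is orthogonal to this product, then $zW\subseteq K$. This gives $z\in K$, and then $z=0$ because $s\ge2$. Hence $W\cdot\Ker\lambda=B$, and Nakayama's lemma yields $xV\subseteq C^2$.

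It follows that $C^2$ is the full preimage of $W^2$ in $V$. This is a ring containing $C$, so $C^2:C=C^2$. The formula for $\rmd(R)$ follows from Lemma \ref{lem:dual}.
\end{proof}

\section{The multiplicities of far-flung Gorenstein rings}\label{sec:ffg}

To use Proposition \ref{prop:construction} we need small subspaces with large squares. The monomials $1,t,\dots,t^{k-1}$ satisfy $\binom{k-1}{2}$ independent quadratic relations. We perturb them so that each relation produces an element of a new order. The parameter $m$ in the next lemma will be needed in Section \ref{sec:excess}.

\begin{lemma}\label{lem:perturb}
Let $m\ge1$ and $k\ge2$. Let $\Sigma\subseteq[0,e-1]$ be a set of $\binom{k-1}{2}$ integers greater than $m(k-1)$. Assume that $\Sigma$ meets at most two residue classes modulo $m$, and that $n+m\in\Sigma$ whenever $n\in\Sigma$ and $n+m<e$. Then the following hold.
\begin{enumerate}[{\rm (i)}]
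\item There are integers $N_2>\dots>N_{k-1}$ such that $\Sigma$ is the disjoint union of the progressions $\{N_i+mj:0\le j\le i-2\}$, $2\le i\le k-1$.
\item Put $f_0=1$, $f_1=t^m$ and $f_i=t^{mi}+t^{N_i}$ for $2\le i\le k-1$. Then every element of $\{0,m,\dots,(2k-2)m\}\cup\Sigma$ is the order of a $K$-linear combination of the products $f_if_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): We remove the progressions from $\Sigma$ in the order $i=k-1,\dots,2$. At step $i$ there are $\binom i2$ elements left, and they are closed under adding $m$ below $e$. Let $N_i$ be the least of them. Its residue class contains at least half of the remaining elements, hence at least $\lceil i(i-1)/4\rceil\ge i-1$ of them. Remove the $i-1$ smallest ones in this class.

(ii): For $i\ge2$ write $f_i=t^{mi}(1+t^{\eta_i})$, where $\eta_i=N_i-mi$. Then $\eta_2>\dots>\eta_{k-1}>0$. The product $f_if_j$ has order $m(i+j)$. If $0\le j\le i-2$, the indices $j$, $j+1$ and $i-1$ are less than $i$. Hence
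\[
f_if_j-f_{i-1}f_{j+1}
\]
has order $m(i+j)+\eta_i=N_i+mj$.
\end{proof}

\begin{corollary}\label{cor:square}
Let $2\le s<e\le\binom{s+1}{2}$. Then $B=K[t]/(t^e)$ has a subspace $W$ with $W^2=B$ and with a basis $f_0=1,f_1,\dots,f_{s-1}$ such that $f_i$ has order $i$. Moreover, $\{u\in B:uW\subseteq W\}=K$, and some nondegenerate form $\lambda$ vanishes on $W$.
\end{corollary}

\begin{proof}
Put $N=\binom{s+1}{2}$. Apply Lemma \ref{lem:perturb} with $m=1$, $k=s$, $\Sigma=[2s-1,N-1]$ and $N$ in place of $e$, and reduce the $f_i$ modulo $t^e$. Explicitly,
\[
f_i=t^i+t^{N-\binom i2}\in B\qquad(0\le i\le s-1).
\]
Then $W^2$ has elements of all orders in $[0,e-1]$, so $W^2=B$.

Suppose that $uW\subseteq W$ and $u\notin K$. After subtracting a constant, $u\in W$ has order $i\in[1,s-1]$. Then $uf_{s-i}$ has order $s$ and is not in $W$, a contradiction. Finally, $\lambda$ exists because $t^{e-1}\notin W$.
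\end{proof}

\begin{theorem}\label{thm:ffg}
Let $K$ be a field and $s,r,e$ positive integers. The following are equivalent:
\begin{enumerate}[{\rm (i)}]
\item some far-flung Gorenstein ring $R\ne\ol R$ has reduced type $s$, type $r$ and multiplicity $e$;
\item some branch over $K$ has these properties;
\item $s\le r<e\le\binom{s+1}{2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(ii) $\Rightarrow$ (i) is trivial, and (i) $\Rightarrow$ (iii) follows from Lemma \ref{lem:dual} and Theorem \ref{thm:bound}.

(iii) $\Rightarrow$ (ii): The inequalities force $s\ge2$. Let $V=K[[t]]$ and $x=t^e$, and take $W$ and $\lambda$ from Corollary \ref{cor:square}. By case (II) of Proposition \ref{prop:construction}, it suffices to find an admissible $L$ of dimension $e-r$. Put $m=e-s-1$ and $n=e-r-1$, so that $0\le n\le m$. If $n=0$, take $L=K$. Let $n>0$.

If $u\in B$ has order $i>m$, then $uf_{e-1-i}$ is a nonzero multiple of $t^{e-1}$, so $u\notin U$. As $\dim U=m+1$, the space $U$ therefore has a basis $u_0=1,u_1,\dots,u_m$ with $u_i$ of order $i$. Set
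\[
p=\left\lceil\frac{m+2-n}{2}\right\rceil,\qquad\sigma=2p+n-1\in\{m+1,m+2\},\qquad I=[p,\sigma-p].
\]
If $n=m$, then $I=[1,m]$, and otherwise $p\ge2$. In both cases $I\subseteq[1,m]$ and $|I|=n$.

Let $L$ be spanned by $1$ and the $u_i$ with $i\in I$. An element of $L\setminus K$ has the form $c+u$ with $c\in K$ and $u$ of order $i\in I$. Then $\sigma-i\in I$, and $uu_{\sigma-i}$ has order $\sigma$, where $m<\sigma\le e-1$. Hence $(c+u)u_{\sigma-i}\notin U$. So $L$ is admissible.
\end{proof}

\begin{example}
Let $s=r=3$ and $e=6$. Then $W=\langle1,t,t^2+t^5\rangle$. For $\lambda(\sum c_it^i)=c_5-c_2$ we find $U=\langle1,t+t^4,t^2+t^5\rangle$ and $U^2=B$. Case (I) gives
\[
R=K[[t^6,\ t^7+t^{10},\ t^8+t^{11}]].
\]
Over every field this is a far-flung Gorenstein ring of type $3$ and multiplicity $6$, whereas $\ol n(3)=5$.
\end{example}

\section{Numerical semigroup rings and the Rohrbach problem}\label{sec:semigroup}

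The Rohrbach number $\ol n(s)$ is the largest $n$ such that $[0,n-1]\subseteq A+A$ for some set $A$ of $s$ non-negative integers. Fix integers $s,e$ with $2\le s<e\le\ol n(s)$, and call $A\subseteq[0,e-1]$ a \emph{basis} if $[0,e-1]\subseteq A+A$. Every basis contains $0$ and $1$.

From any $s$ non-negative integers whose sum-set contains $[0,e-1]$ we get a basis with $s$ elements, by replacing those which exceed $e-1$ with unused elements of $[0,e-1]$. Among the bases with $s$ elements, written as increasing sequences, let $A$ be the lexicographically first.

\begin{lemma}\label{lem:lex}
\begin{enumerate}[{\rm (i)}]
\item For each $i\in[1,e-1]$ there is $a\in A$ with $a+i\in[0,e-1]\setminus A$. In particular, $e-1\notin A$.
\item If $s+2\le e\le3s-4$, then $e-2\notin A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $i\in A$ and $[0,i]\not\subseteq A$. Let $A_i$ be obtained from $A$ by replacing $i$ with the largest element of $[0,i]\setminus A$. Then $i\ge3$ and $0,1,i-1\in A_i$. Since $A_i$ precedes $A$, it is not a basis.

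(i): Assume that the assertion fails for $i$. Then $i\in A$. Also $[0,i]\not\subseteq A$, since otherwise $A=[0,e-1]$. Each sum $i+a\le e-1$ with $0\ne a\in A$ lies in $A\setminus\{i\}\subseteq A_i+A_i$, and $i=1+(i-1)\in A_i+A_i$. So $A_i$ is a basis, a contradiction.

(ii): Here $s\ge3$. The set $\{0,1\}\cup\{2,5,8,\dots,3s-7\}$ has $s$ elements, and its sum-set contains $[0,3s-5]$. So some basis with $s$ elements contains $0,1,2$, and therefore $2\in A$. Assume that $e-2\in A$. As $s\le e-2$, the set $A_{e-2}$ is defined, and it contains $1$, $2$ and $e-3$. The only sums below $e$ involving $e-2$ are $e-2=1+(e-3)$ and $e-1=2+(e-3)$. So $A_{e-2}$ is a basis, a contradiction.
\end{proof}

\begin{theorem}\label{thm:semigroup}
Let $s,r,e$ be positive integers. There is a far-flung Gorenstein numerical semigroup ring $K[[H]]\ne K[[t]]$ of reduced type $s$, type $r$ and multiplicity $e$ if and only if
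\[
s\le r<e\le\ol n(s).
\]
\end{theorem}

\begin{proof}
The necessity is due to Sugawara \cite[Corollary 1]{S}. It also follows from Section \ref{sec:bound}, since $C$ can be chosen to be generated by monomials.

Assume the inequalities. Then $s\ge2$, and we take $A$ as above. Let $V=K[[t]]$ and $x=t^e$, let $\lambda$ be the coefficient of $t^{e-1}$, and let $W=\langle t^a:a\in A\rangle$. Then $W^2=B$, and $\lambda(W)=0$ by Lemma \ref{lem:lex}(i). Put
\[
T=\{e-1-a:a\in A\}\qquad\text{and}\qquad M=[1,e-1]\setminus T.
\]
Then $e-1,e-2\in T$, the set $M$ has $m=e-s-1$ elements, and $U$ is spanned by $1$ and the $t^i$ with $i\in M$.

Let $n=e-r-1\in[0,m]$. We look for $I\subseteq M$ with $|I|=n$ such that $L=K+\langle t^i:i\in I\rangle$ falls under case (II) or (III). The $b_i$ can then be taken to be monomials, so \eqref{eq:ring} is a numerical semigroup ring, and Proposition \ref{prop:construction} finishes the proof. For $n=0$ take $I=\emptyset$.

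Let $n=1$, so that $e\ge s+2\ge4$. We show that some $i\in M$ satisfies $2i\le e-1$. If $e\le3s-4$, take $i=1$, by Lemma \ref{lem:lex}(ii). If $e\ge3s-3$, the interval $[1,\lfloor(e-1)/2\rfloor]$ has at least $s-1$ elements. It contains neither $e-1$ nor $e-2$, so at most $s-2$ of its elements lie in $T$, and $i$ exists. Now $I=\{i\}$ gives case (II) if $2i\in T$, and case (III) if $2i\in M$.

Let $n\ge2$, so that $m\ge2$. Call $i,j\in M$ \emph{neighbors} if $i+j\in T$, allowing $i=j$. The neighbors of $i\in M$ are the numbers
\begin{equation}\label{eq:neighbors}
e-1-(a+i),\qquad\text{where }a\in A\text{ and }a+i\in[0,e-1]\setminus A;
\end{equation}
these are positive because $i\notin T$. By Lemma \ref{lem:lex}(i), every element of $M$ has a neighbor.

\begin{claim}\label{claim}
Some element of $M$ has at least two neighbors.
\end{claim}

Granting this, call $I\subseteq M$ \emph{good} if each of its elements has a neighbor in $I$. Then $L$ is admissible. Indeed, if $t^i$ with $i\in I$ occurs in $u\in L$, and $j\in I$ is a neighbor of $i$, then $t^{i+j}$ occurs in $ut^j$, so $ut^j\notin U$.

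A good set $I$ with $|I|\le m-2$ extends to a good set with $|I|+2$ elements. If two distinct elements of $M\setminus I$ are neighbors, add them. If not, each element of $M\setminus I$ is its own neighbor or has a neighbor in $I$, and we may add any two. The empty set is good, and Claim \ref{claim} provides a good set with one or three elements. Hence there are good sets of all sizes in $[2,m]$.
\end{proof}

\begin{proof}[Proof of Claim \ref{claim}]
Assume that each element of $M$ has exactly one neighbor.

Suppose first that $e-2\notin A$, that is, $1\in M$. By \eqref{eq:neighbors}, the neighbors of $1$ correspond to the maximal intervals contained in $A$. Hence $A=[0,s-1]$ and $M=[1,m]$. But then $2$ has the neighbors $m-1$ and $m$.

Suppose now that $e-2\in A$. Then $e\ge3s-3$ by Lemma \ref{lem:lex}(ii). The three distinct elements $0,1,e-2$ of $A$ are not in $M$, so
\[
|M\setminus A|\ge(e-s-1)-(s-3)\ge s-1.
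\]
For $i\in M\setminus A$ the unique neighbor comes from $a=0$ in \eqref{eq:neighbors}. Taking $a=1$ we conclude that $i+1\in A$. Thus $i\mapsto i+1$ embeds $M\setminus A$ into $A\setminus\{0,1\}$, which has only $s-2$ elements. This is a contradiction.
\end{proof}

Taking $s=r$, and using that $\ol n$ is increasing, we obtain the answer to \cite[Questions 5.5(ii)]{HKS}.

\begin{corollary}
For $r\ge2$, the multiplicities of the far-flung Gorenstein numerical semigroup rings of type $r$ are exactly $r+1,r+2,\dots,\ol n(r)$.
\end{corollary}

\section{Rings of arbitrary excess}\label{sec:excess}

Proposition \ref{prop:construction}(iii) offers two ways to increase the excess: we can make $V$ singular, or make $W^2$ a proper subalgebra. For the first we use plane curves.

\begin{lemma}\label{lem:plane}
For $n\ge4$ and $g\ge0$ there is a reduced $P$-algebra $V_1$, free of rank $n$, with $V_1/xV_1\cong K[t]/(t^n)$ and $\delta(V_1)=g$.
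\end{lemma}

\begin{proof}
Let $V_1=K[[x,t]]/(F_{n,g})$, where
\[
F_{n,g}=\begin{cases}
x-t^n&\text{if }g=0,\\
(x-t^g)(x-t^{n-g})&\text{if }0<g<n/2,\\
(x-t^{n/2})^2-t^{2g+1}&\text{if }g\ge n/2\text{ and $n$ is even},\\
tF_{n-1,g-2}&\text{if }g>n/2\text{ and $n$ is odd}.
\end{cases}
\]
In each case $F_{n,g}(0,t)$ has order $n$. So $V_1$ is free of rank $n$ by Weierstrass division, and $V_1/xV_1\cong K[t]/(t^n)$.

The first ring is regular, and the third is the semigroup ring of $\langle2,2g+1\rangle$. For coprime reduced $F$ and $G$, the value of $\delta$ for $FG$ is the sum of the values for $F$ and $G$ and of $\dim_KK[[x,t]]/(F,G)$. This gives $g$ in the second case. In the fourth case $n\ge5$ and $g\ge3$, so $F_{n-1,g-2}(x,0)=x^2$, and we get $(g-2)+2=g$.
\end{proof}

\begin{theorem}\label{thm:all}
Let $K$ be a field, and let $r\ge2$, $d\ge0$ and $e$ be integers. The following are equivalent:
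\begin{enumerate}[{\rm (i)}]
\item some ring $R$ as in Section \ref{sec:bound} has $\rmr(R)=r$, $\rmd(R)=d$ and $\rme(R)=e$;
\item some reduced complete local $K$-algebra of dimension one with residue field $K$ has these invariants;
\item $r+1\le e\le\binom{r+1}{2}+d$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:bound}, only (iii) $\Rightarrow$ (ii) needs proof. Put
\[
n=\min\left\{e,\binom{r+1}{2}\right\}\ge r+1,\qquad q=e-n,\qquad g=d-q\ge0.
\]
We first choose $V_1$ of rank $n$ with $\delta(V_1)=g$, together with a subspace $W_1$ of $B_1=V_1/xV_1$ and a linear form $\lambda_1$.

If $r\ge3$, take $V_1$ from Lemma \ref{lem:plane}, and take $W_1$ and $\lambda_1$ from Corollary \ref{cor:square} with $(r,n)$ in place of $(s,e)$.

If $r=2$, then $n=3$. Take $V_1=K[[y^2,y^{2g+1}]]\times P$, where $x$ acts on the first factor as $y^2$. Then
\[
B_1\cong K[t]/(t^2)\times K\cong K[t]/(t^3-t^2).
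\]
In the last ring the minimal ideals are spanned by $t^2-t$ and by $t^2$. Let $W_1=\langle1,t\rangle$, and define $\lambda_1$ by $\lambda_1(W_1)=0$ and $\lambda_1(t^2)=1$.

In both cases $1\in W_1$, $\dim W_1=r$ and $W_1^2=B_1$. Only constants multiply $W_1$ into itself, and $\lambda_1$ is nondegenerate and vanishes on $W_1$. Furthermore, the homomorphism $\pi\colon B_1\to K$, $t\mapsto0$, kills all minimal ideals.

Now let $V=V_1\times P^q$, so that $B=B_1\times K^q$ and $\delta(V)=g$. Embed $B_1$ in $B$ by $\iota(f)=(f,\pi(f),\dots,\pi(f))$, and set
\[
W=\iota(W_1),\qquad\lambda(f,c_1,\dots,c_q)=\lambda_1(f)+\sum_{i=1}^q(c_i-\pi(f)).
\]
The form $\lambda$ vanishes on $W$ and on no minimal ideal of $B$. If $uW\subseteq W$, then $u\in W\subseteq\iota(B_1)$, and hence $u\in K$. So $U$ is admissible by \eqref{eq:stab}. Finally, $W^2=\iota(B_1)$ is a subalgebra of codimension $q$. Proposition \ref{prop:construction}(iii) gives a ring of multiplicity $e$, type $r$ and excess $g+q=d$.
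\end{proof}

\begin{remark}
The remaining case $r=1$ is elementary: the pairs $(e,d)$ which occur are $(2,1)$ and those with $2\le e\le d$. Indeed, here $C=R$, so
\[
d=\ell_R(R/\fkc)=\ell_R(\ol R/R)\ge\ell_R(\ol R/(R+\fkm\ol R))=e-1.
\]
Equality forces $\fkc=\fkm$ and thus $(e,d)=(2,1)$, which is realized by $K[[t^2,t^3]]$. For $2\le e\le d$ take $V=K[[y^2,y^{2(d-e)+1}]]\times P^{e-2}$, so that $B\cong K[t]/(t^2)\times K^{e-2}$. Let $W=K$ and $\lambda(a+bt,c_1,\dots,c_{e-2})=b+\sum(c_i-a)$. Case (I) gives a Gorenstein ring of multiplicity $e$ with $\ell_R(V/R)=e$, hence of excess $d$.
\end{remark}

For $d>0$, the extremal rings constructed in Theorem \ref{thm:all} are not domains. The next theorem decides when the bound is attained by a branch.

\begin{theorem}\label{thm:branch}
Let $K$ be a field, $r\ge2$ and $d\ge0$. There is a branch $R$ over $K$ with
\[
\rmr(R)=r,\qquad\rmd(R)=d,\qquad\rme(R)=\binom{r+1}{2}+d
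\]
if and only if $(r,d)\ne(2,1),(3,2)$.
\end{theorem}

\begin{proof}
Put $N=\binom{r+1}{2}$, $e=N+d$ and $B=K[t]/(t^e)$. We first show that $R$ exists if and only if $B$ has an $r$-dimensional subspace $W\ni1$ such that $W^2$ is a subalgebra of dimension $N$.

The condition is necessary by Theorem \ref{thm:bound}. If it holds, then $\Sym^2W\to B$ is injective. Hence no nonzero element of $W$ has square zero. In particular $t^{e-1}\notin W$, and a nondegenerate form vanishes on $W$. If $uW\subseteq W$, then $u$ and $w=u^2$ lie in $W$. So $u\cdot u=1\cdot w$ holds in the polynomial ring $\Sym W$, and $u$ is proportional to the element $1$ of $W$. Thus \eqref{eq:stab} and Proposition \ref{prop:construction}(iii), with $V=K[[t]]$ and $x=t^e$, give $R$.

For such a $W$, the $r$ distinct orders of its nonzero elements are less than $e/2$. If $(r,d)=(2,1)$, then $e=4$ and the order $1$ occurs, so the subalgebra $W^2$ is $B$. If $(r,d)=(3,2)$, then $e=8$, and either $1$ or both $2$ and $3$ occur, so $W^2$ has codimension at most $1$. As $W^2$ has codimension $d$, both cases are impossible.

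For the other pairs it suffices to find
\begin{itemize}
\item a set $\Gamma\subseteq[0,e-1]$ of $N$ elements which, together with the integers $\ge e$, forms a numerical semigroup, and
\item $r$ elements of the subalgebra $\langle t^n:n\in\Gamma\rangle$, including $1$, such that every $n\in\Gamma$ is the order of a linear combination of their pairwise products.
\end{itemize}
The case $d=0$ is Corollary \ref{cor:square}. We distinguish three further cases.

\emph{Case 1: $d>N$.} Put $m=\lceil e/N\rceil\ge3$ and $q=\lceil e/m\rceil$. Then
\[
2r-2\le\frac{2N}{3}<\frac em\le q\le N.
\]
Let $\Gamma$ consist of the $q$ multiples of $m$ in $[0,e-1]$ and the $N-q$ largest integers below $e$ which are congruent to $1$ modulo $m$. The latter are at least
\[
e-m(N-q)>e-\frac{mN}{3}>\frac e2>m(r-1).
\]
So $\Gamma$ has the required semigroup property. Since $q\ge2r-1$, Lemma \ref{lem:perturb} applies with $k=r$ and $\Sigma=\Gamma\setminus\{0,m,\dots,(2r-2)m\}$, and it gives the $r$ elements.

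In the next two cases let $\Gamma$ be the intersection of the semigroup $\langle2,2d+1\rangle$ with $[0,e-1]$. Since $d\le N$, all $d$ gaps of this semigroup are less than $e$, so $|\Gamma|=N$.

\emph{Case 2: $r-1\le d\le N$.} We have $e\ge4r-3$. For $r\ge4$ this follows from $N+r-1\ge4r-3$. For $r=2,3$ it holds because $d=r-1$ is excluded. As $2d+1>2(r-1)$, Lemma \ref{lem:perturb} applies with $m=2$, $k=r$ and $\Sigma=\Gamma\setminus\{0,2,\dots,4r-4\}$.

\emph{Case 3: $1\le d\le r-2$.} We have $2d+2r-3<4r-6<N+1\le e$. Hence
\[
\Sigma=\Gamma\setminus\big(\{0,2,\dots,4r-6\}\cup\{2d+1,2d+3,\dots,2d+2r-3\}\big)
\]
has $N-3(r-1)=\binom{r-2}{2}$ elements. Lemma \ref{lem:perturb} with $m=2$ and $k=r-1$ gives $f_0,\dots,f_{r-2}$. We add an element $z$ of order $2d+1$. The products $f_if_j$ and $zf_i$ account for all orders in $\Gamma$ except $4r-6$. If $d=r-2$, take $z=t^{2d+1}$, whose square has this order.

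Let $d\le r-3$. Then $N_{r-2}=\min\Sigma=2d+2r-1$. If $d=r-3$, this says $N_{d+1}=4r-7$. If $d<r-3$, then $N_{d+1}$ lies in $\Sigma$ but not in the progression starting at $N_{r-2}$, so $N_{d+1}\ge4r-4$. In either case $2d+N_{d+1}\ge4r-5$, which gives
\[
f_df_{d+1}\equiv t^{4d+2}\pmod{t^{4r-5}}.
\]
Take $z=t^{2d+1}+t^\nu$, where $\nu=2r-3$ if $K$ has characteristic $2$, and $\nu=4r-7-2d$ otherwise. Then $\nu\in\Gamma$, $\nu>2d+1$, and $z^2-f_df_{d+1}$ has order $4r-6$.
\end{proof}

Theorems \ref{thm:ffg} and \ref{thm:branch} settle the existence of branches when $d=0$ and when $e$ is maximal. We have not determined the other cases.

\begin{question}
Which triples $(r,d,e)$ with $d>0$ and $r<e<\binom{r+1}{2}+d$ are realized by branches?
\end{question}

\section{Far-flung Gorenstein rings of embedding dimension three}\label{sec:three}

We close with a class of rings for which the largest multiplicity in \eqref{eq:HKS} is the only possible one. The proof uses the known Cohen-Macaulayness of the square of the canonical module in codimension two; compare \cite{FHST}.

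\begin{theorem}
\begin{enumerate}[{\rm (i)}]
\item A far-flung Gorenstein ring of embedding dimension $3$ and type $r$ has multiplicity $\binom{r+1}{2}$.
\item Let $K$ have characteristic $0$, let $r\ge2$, and put $e=\binom{r+1}{2}$. Then
\[
R=K[[t^e,\ t^{e+1},\ t^e\exp(t)]]
\]
is a far-flung Gorenstein ring of embedding dimension $3$ and type $r$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i): Write the completion of $R$ as $S/I$, with $(S,\fkn)$ regular of dimension $3$. By the Hilbert-Burch theorem, $I$ is generated by the maximal minors of an $r\times(r+1)$ matrix with entries in $\fkn$. So $I\subseteq\fkn^r$, and
\[
\binom{r+1}{2}=\mu_R(\fkm^{r-1})\le\rme(R).
\]
Theorem \ref{thm:bound} gives the reverse inequality.

(ii): The $e$ series $t^i\exp(jt)$ with $i,j\ge0$ and $i+j\le r-1$ form a basis of the solutions of
\[
\prod_{j=0}^{r-1}\left(\frac{d}{dt}-j\right)^{r-j}y=0.
\]
This equation has order $e$, so no nonzero solution is divisible by $t^e$. Hence these series give a basis of $K[t]/(t^e)$. Put $V=K[[t]]$ and $x=t^e$. Nakayama's lemma now shows that
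\begin{equation}\label{eq:power}
\fkm^{r-1}=x^{r-1}V.
\end{equation}
Thus $\ol R=V$ and $\mu_R(\fkm^{r-1})=e=\rme(R)$.

Write $R=S/I$, where $S=K[[X,Y,Z]]$ and $X\mapsto x$. The value of $\mu_R(\fkm^{r-1})$ forces $I\subseteq(X,Y,Z)^r$. So $R$ has embedding dimension $3$, and comparing lengths gives $R/xR\cong K[[Y,Z]]/(Y,Z)^r$. Hence $\rmr(R)=r$.

By the Hilbert-Burch theorem, $\omega_R$ is the cokernel of a map $F=S^{r+1}\to G=S^r$ whose ideal of maximal minors has grade $2$. For such a map the complex
\[
0\to\textstyle\bigwedge^2F\to F\otimes G\to\Sym^2G\to\Sym^2\omega_R\to0
\]
is exact (\cite[Theorem A2.10]{E}). So $\Sym^2\omega_R$ has positive depth. It is therefore a torsion-free $R$-module of rank one, and its surjection onto $C^2$ is an isomorphism. Consequently
\[
\mu_R(C^2)=\binom{r+1}{2}=e=\ell_R(C^2/xC^2),
\]
that is, $\fkm C^2=xC^2$. Together with \eqref{eq:power} this gives $VC^2=C^2$. Hence $C^2=V$, and $R$ is far-flung Gorenstein by Lemma \ref{lem:dual}.
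\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} W. Bruns, J. Herzog, \emph{Cohen-Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem{E} D. Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Graduate Texts in Mathematics 150, Springer, 1995.

\bibitem{EP} D. Eisenbud, S. Popescu, \emph{The projective geometry of the Gale transform}, J. Algebra 230 (2000), 127--173.

\bibitem{FHST} A. Ficarra, J. Herzog, D. I. Stamate, V. Trivedi, \emph{The canonical trace of determinantal rings}, arXiv:2212.00393.

\bibitem{G} T. I. Grigorescu, \emph{The far-flung Gorenstein numerical semigroup rings of type 4}, arXiv:2512.18370.

\bibitem{HHS} J. Herzog, T. Hibi, D. I. Stamate, \emph{The trace of the canonical module}, Israel J. Math. 233 (2019), 133--165.

\bibitem{HKS} J. Herzog, S. Kumashiro, D. I. Stamate, \emph{The tiny trace ideals of the canonical modules in Cohen-Macaulay rings of dimension one}, J. Algebra 619 (2023), 626--642.

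\bibitem{HK} J. Herzog, E. Kunz (eds.), \emph{Der kanonische Modul eines Cohen-Macaulay-Rings}, Lecture Notes in Mathematics 238, Springer, 1971.

\bibitem{HMM} C. Huneke, S. Maitra, V. Mukundan, \emph{Torsion in differentials and Berger's conjecture}, Res. Math. Sci. 8 (2021), Paper No. 60.

\bibitem{MM} S. Maitra, V. Mukundan, \emph{Extremal behavior of reduced type of one dimensional rings}, arXiv:2306.17069.

\bibitem{Ro} H. Rohrbach, \emph{Ein Beitrag zur additiven Zahlentheorie}, Math. Z. 42 (1937), 1--30.

\bibitem{S} A. Sugawara, \emph{Existence of a far-flung Gorenstein numerical semigroup attaining the Herzog--Kumashiro--Stamate bound}, arXiv:2607.11093.

\end{thebibliography}

\end{document}
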